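\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proc}{Procedure}

\begin{document}
\title{A Simpler Approximation Algorithm for the Hard Uniform Capacitated $k$-median Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard uniform capacitated $k$-median problem asks for at most $k$ distinct centers, all of the same capacity, that serve given demands at minimum cost. Shanfei Li showed that, for every $\alpha\ge4$, the natural LP-relaxation can be rounded with a loss of $6+10\alpha$ in the cost and $2+\frac2\alpha$ in the capacities.

We give a short proof of a stronger statement: a loss of $19$ in the cost and $2$ in the capacities is enough. After the usual clustering, the algorithm greedily merges pairs of centers until $k$ remain. One counting argument replaces the redistribution of opening values, the trees, the stars and the case analysis of the earlier proof.
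\end{abstract}

\section{Introduction}
An instance of the capacitated $k$-median problem (CKM) consists of a finite set $N$ of locations with demands $d_j\ge0$, a capacity $M>0$, and a positive integer $k$. The distances $c_{ij}\ge0$ are symmetric, obey the triangle inequality, and have $c_{ii}=0$. A solution opens centers at no more than $k$ locations and distributes all the demand among them, at most $M$ units to each. A unit of the demand of $j$ costs $c_{ij}$ if it is served at $i$, and the total cost is to be minimized. Capacities are \emph{hard}, so no location holds two centers. Demands are \emph{splittable}, so several centers may share the demand of one location.

Writing $y_i$ for the extent to which $i$ is open and $x_{ij}$ for the share of $d_j$ served at $i$, we have the natural LP-relaxation
\begin{align*}
\min\quad&\sum_{i,j\in N}d_jc_{ij}x_{ij}\\
\text{subject to:}\quad
&\sum_{i\in N}x_{ij}=1\quad\forall j\in N;
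&&\sum_{j\in N}d_jx_{ij}\le My_i\quad\forall i\in N;\\
&\sum_{i\in N}y_i\le k;
&&0\le x_{ij}\le y_i\le1\quad\forall i,j\in N.
\end{align*}
We assume that the instance is feasible. The value $C_{LP}$ of the relaxation is then a lower bound on the optimal cost.

\subsection{Related Work and Our Results}
No solution with $k$ centers can be guaranteed to cost $O(C_{LP})$ if capacities may grow only by a fixed factor below $2$; see \cite{CGTS,ShiLi}. Charikar, Guha, Tardos and Shmoys \cite{CGTS} obtained ratio $16$ with capacity violation $3$. Byrka, Fleszar, Rybicki and Spoerhase \cite{BFRS} reached violation $2+\epsilon$ with ratio $O(1/\epsilon^2)$. The work closest to ours is that of Shanfei Li \cite{Li}, whose main theorem gives ratio $6+10\alpha$ with violation $2+\frac2\alpha$ for all $\alpha\ge4$.

Stronger relaxations allow violation $1+\epsilon$. Byrka, Rybicki and Uniyal \cite{BRU} achieved this with ratio $O(1/\epsilon^2)$. For non-uniform capacities, Demirci and Shi Li \cite{DL} obtained ratio $O(1/\epsilon^5)$, and Dai and Shi Li \cite{DaiLi} recently gave a simpler framework with ratio $O(1/\epsilon^6)$. These algorithms generate additional constraints inside the ellipsoid method and group the clusters by means of trees. Their ratios are stated up to unspecified constants.

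We round one solution of the natural relaxation, deterministically, to at most $k$ centers of load at most $2M$ and cost at most $19C_{LP}$. This gives the theorem of \cite{Li} for all $\alpha\ge4$ at once, as the table of ratios illustrates.
\begin{center}
\begin{tabular}{c|c|c|c|c}
capacity violation & $2$ & $2.01$ & $2.1$ & $2.5$\\\hline
Shanfei Li \cite{Li} & -- & $2006$ & $206$ & $46$\\\hline
this paper & $19$ & $19$ & $19$ & $19$
\end{tabular}
\end{center}
The violation $2$ is the least possible against $C_{LP}$, and we know of no earlier rounding of this relaxation that attains it. At violation $3$, the ratio $16$ of \cite{CGTS} is still smaller than ours. The proof uses no outside result except that linear programs can be solved in polynomial time. Appendix~\ref{app} treats the model with separate facilities and clients.

\subsection{The Main Idea Behind the Algorithm}
Our first two steps follow earlier work. Step~1 is the clustering of \cite{CGTS}, which builds on the filtering of Lin and Vitter \cite{LV}; the estimates in Lemma~\ref{lem:cluster} are versions of those in \cite{CGTS,Li}. Step~2 moves demand towards the core of each cluster and lets one center take up to $2M$. This is the concentration step of \cite{Li}, carried out on demands alone. It may open too many centers, because a cluster whose opening value falls short of $1$ still receives a whole center.

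At this point the algorithm of \cite{Li} redistributes the opening values, builds a nearest-neighbor forest, cuts it into stars, and rounds four kinds of stars by separate rules. We instead merge disjoint pairs of centers, cheapest first, and refuse any merge that would create a load above $2M$.

To see why enough cheap merges exist, let each center whose cluster falls short propose a merge with the nearest other core. A proposal can fail in three ways.
\begin{itemize}
\item Two centers propose to the same core. Then they can merge with each other instead.
\item The merged load would exceed $2M$. Then the partner's cluster has spare opening value that covers the shortfall.
\item One of the two centers has already been merged. Each merge accounts for at most four such proposals, and each shortfall is below $\frac14$, so that merge covers them all.
\end{itemize}

Pairing centers that share a nearest neighbor also occurs in the star rounding of \cite{CGTS,Li}. Charikar and Shi Li \cite{CL} match cores greedily by distance in the uncapacitated problem, and Cheng, Mo and Ding \cite{CMD} delete centers greedily to reach $(1+\epsilon)k$ centers with exact capacities. What we add is the merging rule of Step~3 and its analysis in Lemma~\ref{lem:count}.

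\section{A Simpler Approximation Algorithm}
Fix an optimal solution $(x,y)$ of the relaxation and put
\[
C_j=\sum_{i\in N}c_{ij}x_{ij},\qquad b_{ij}=c_{ij}+8C_j .
\]
Thus $C_{LP}=\sum_jd_jC_j$. We describe the algorithm as moving demand between locations, paying the distance for each unit moved. By the triangle inequality, serving each unit where it ends up costs no more than the total paid. To begin, we move $d_jx_{ij}$ units from $j$ to $i$ for all $i,j$. This costs $C_{LP}$ and leaves at most $My_i\le M$ units at each location $i$. Three steps follow.

\medskip
Step 1. Divide $N$ into clusters, each of opening value more than $\frac34$.

Step 2. Inside each cluster, collect the demand at centers of load less than $2M$.

Step 3. Merge pairs of centers until at most $k$ are left.

\subsection{Step 1: Clustering}
\begin{proc}[Cluster]
Scan the locations $j$ by nondecreasing $C_j$. Make $j$ a \emph{core} unless some earlier core is within distance $8C_j$ of it. After the scan, put every location in the \emph{cluster} $N_l$ of a nearest core $l$.
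\end{proc}

The order of the scan gives two properties.

\smallskip
[\textbf{1a}]. Every $j\in N$ has a core $g$ with $C_g\le C_j$ and $c_{gj}\le8C_j$. (If $j$ is a core, take $g=j$.)

[\textbf{1b}]. Distinct cores $l,l'$ satisfy $c_{ll'}>8\max\{C_l,C_{l'}\}$. In particular, $l\in N_l$.

\begin{definition}
Let $Z_l=\sum_{i\in N_l}y_i$. A core $l$ is \emph{deficient} if $Z_l<1$, and its \emph{deficit} is then $\delta_l=1-Z_l$. Let $B$ be the set of deficient cores and $\Delta=\sum_{l\in B}\delta_l$. For $l\in B$, let $s(l)$ be a nearest core other than $l$, and let $r_l=c_{l\,s(l)}$.
\end{definition}
The core $s(l)$ exists, since a cluster equal to $N$ would have $Z_l\ge\sum_ix_{il}=1$.

\begin{lemma}\label{lem:cluster}
Let $l$ be a core, $i\in N_l$ and $j\in N$. Then $c_{il}\le b_{ij}$. If $l\in B$, then also $\delta_l<\frac14$ and $2\delta_lr_l\le b_{ij}$.
\end{lemma}
\begin{proof}
Let $g$ be the core that \textbf{1a} gives for $j$. Since $l$ is a nearest core to $i$,
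\[
c_{il}\le c_{ig}\le c_{ij}+c_{gj}\le b_{ij}.
\]
Now let $l\in B$. A location $h$ in another cluster $N_{l'}$ satisfies $r_l\le c_{hl}+c_{hl'}\le2c_{hl}$. Moreover $\sum_{h\notin N_l}x_{hl}\ge1-Z_l=\delta_l$, because $x_{hl}\le y_h$. Hence $C_l\ge\delta_lr_l/2$, and \textbf{1b} gives
\[
\delta_lr_l\le2C_l<r_l/4 .
\]
So $\delta_l<\frac14$. If $g=l$, then $2\delta_lr_l\le4C_l\le4C_j\le b_{ij}$. If $g\ne l$, then $r_l\le c_{il}+c_{ig}\le2b_{ij}$, and again $2\delta_lr_l\le b_{ij}$.
\end{proof}

\subsection{Step 2: Obtaining Centers of Load Less Than $2M$}
Let $D_l$ be the demand now held in $N_l$. We have $D_l\le MZ_l\le M|N_l|$.

\begin{proc}[Collect]
For each core $l$, list $N_l$ as $i_1=l,i_2,\dots$ by nondecreasing distance from $l$. Line up the demand held in $N_l$ in the same order. Cut this line into $\max\{1,\lfloor D_l/M\rfloor\}$ consecutive batches, all of size $M$ except the last, which takes the rest. For each $a$, move the $a$-th batch to $i_a$ and open a center there.
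\end{proc}

There are at most $|N_l|$ batches, so the procedure is well defined and the centers are at distinct locations. Let $P$ be the set of centers; it contains every core. Let $L_p$ be the load of $p\in P$, and call $e_p=\max\{0,L_p/M-1\}$ its \emph{excess}. Finally, let $t=|P|-k$.

\begin{lemma}\label{lem:collect}
Procedure 2 has the following properties.

\smallskip
\textup{[\textbf{2a}]}. Every $p\in P$ has $L_p<2M$, and every $l\in B$ has $L_l=D_l\le(1-\delta_l)M$.

\textup{[\textbf{2b}]}. Demand held at $i\in N_l$ moves a distance of at most $2c_{il}$, and exactly $c_{il}$ if $l\in B$.

\textup{[\textbf{2c}]}. $\sum_{p\in P}e_p\le\Delta-t$.
\end{lemma}
\begin{proof}
Property \textbf{2a}. The last batch is smaller than $2M$ by the choice of the number of batches. If $l\in B$, then $D_l\le MZ_l<M$, so there is a single batch and it goes to $l$.

Property \textbf{2b}. The locations $i_1,\dots,i_{a-1}$ together hold at most $(a-1)M$ units, so the $a$-th batch comes from $i_a,i_{a+1},\dots$. Thus demand held at $i$ goes to a center $p$ with $c_{pl}\le c_{il}$, and $c_{ip}\le2c_{il}$. If $l\in B$, then $p=l$.

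Property \textbf{2c}. If $D_l<M$, then $N_l$ has one center, with no excess. Otherwise all its centers have load at least $M$. In both cases
\[
\sum_{p\in P\cap N_l}(1+e_p)=\max\{1,D_l/M\}\le\max\{1,Z_l\}.
\]
Summing over the cores gives $|P|+\sum_pe_p\le\sum_lZ_l+\Delta\le k+\Delta$.
\end{proof}

\subsection{Step 3: Merging Down to $k$ Centers}
If $t\le0$, the algorithm stops with the centers $P$. For this subsection, assume $t>0$.

\begin{definition}
A pair $\{p,q\}$ of distinct centers is \emph{admissible} if $L_p+L_q\le2M$. To \emph{merge} it, close a member of smaller load and move that load to the other member. The cost $\min\{L_p,L_q\}\,c_{pq}$ of doing so is the \emph{price} of the pair.
\end{definition}

\begin{proc}[Merge]
Scan all admissible pairs by nondecreasing price, and select each pair that is disjoint from those already selected. After the scan, merge the first $t$ selected pairs.
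\end{proc}

We must show that $t$ pairs are selected and that they are cheap. Both facts follow from the next lemma, in which $L_p$ always denotes the load before any merge.

\begin{lemma}\label{lem:count}
For $\tau\ge0$, let $m(\tau)$ be the number of selected pairs of price at most $\tau$. Then
\[
t-m(\tau)\le\sum_{l\in B:\ 2L_lr_l>\tau}\delta_l .
\]
\end{lemma}
\begin{proof}
Write $m=m(\tau)$, and let $X$ be the set of the $2m$ centers in these pairs. By the selection rule,
\begin{equation}\label{eq:max}
\text{every admissible pair of price at most $\tau$ meets $X$.}
\end{equation}
Let $A=\{l\in B: 2L_lr_l\le\tau\}$. The claim is equivalent to $\sum_{l\in A}\delta_l\le m+\Delta-t$.

First, $s$ is injective on $A\setminus X$. Indeed, suppose that distinct $l,l'\in A\setminus X$ have $s(l)=s(l')$. The pair $\{l,l'\}$ is admissible by \textbf{2a}, and its price is at most
\[
\min\{L_l,L_{l'}\}(r_l+r_{l'})\le L_lr_l+L_{l'}r_{l'}\le\tau .
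\]
This contradicts \eqref{eq:max}.

It follows that at most $4m$ cores $l\in A$ have $l\in X$ or $s(l)\in X$: at most $2m$ lie in $X$, and at most $2m$ others are mapped into $X$. By Lemma~\ref{lem:cluster}, their deficits sum to at most $m$.

For any other $l\in A$, the pair $\{l,s(l)\}$ avoids $X$ and has price at most $L_lr_l\le\tau$. By \eqref{eq:max} it is not admissible, so \textbf{2a} gives
\[
L_{s(l)}>2M-L_l\ge(1+\delta_l)M,\qquad\text{and hence}\qquad\delta_l<e_{s(l)}.
\]
These centers $s(l)$ are distinct, so by \textbf{2c} the deficits of these cores sum to at most $\Delta-t$. Adding the two bounds proves the claim.
\end{proof}

\begin{lemma}\label{lem:merge}
At least $t$ pairs are selected, and the first $t$ have total price at most $\sum_{l\in B}2\delta_lr_lL_l$.
\end{lemma}
\begin{proof}
For large $\tau$ the sum in Lemma~\ref{lem:count} is empty, so $m(\tau)\ge t$. For every $\tau\ge0$, exactly $\max\{0,t-m(\tau)\}$ of the first $t$ selected pairs have price above $\tau$. Their total price is therefore
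\[
\int_0^\infty\max\{0,t-m(\tau)\}\,d\tau
\le\int_0^\infty\sum_{l\in B:\ 2L_lr_l>\tau}\delta_l\,d\tau
=\sum_{l\in B}2\delta_lr_lL_l .\qedhere
\]
\end{proof}

\section{Analysis}
By Lemma~\ref{lem:merge}, at most $k$ centers remain, and they are at distinct locations. The merged pairs are disjoint and admissible, so together with \textbf{2a} every final load is at most $2M$. Apart from solving the relaxation, the algorithm only sorts and scans lists of polynomial length.

To bound the cost, consider the $d_jx_{ij}$ units first moved from $j$ to a location $i\in N_l$. Each pays $c_{ij}$ for that move. We bound its further payments using \textbf{2b} and Lemma~\ref{lem:cluster}.
\begin{itemize}
\item If $l\notin B$, the unit pays at most $2c_{il}\le2b_{ij}$ in Step~2.
\item If $l\in B$, it pays $c_{il}\le b_{ij}$ in Step~2, and we charge it another $2\delta_lr_l\le b_{ij}$. Exactly $D_l=L_l$ units are charged in $N_l$, so by Lemma~\ref{lem:merge} these charges cover all of Step~3.
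\end{itemize}
Since $\sum_ix_{ij}=1$, the total cost is at most
\[
\sum_{i,j\in N}d_jx_{ij}(c_{ij}+2b_{ij})
=\sum_{i,j\in N}d_jx_{ij}(3c_{ij}+16C_j)=19\,C_{LP}.
\]
As $19\le6+10\alpha$ and $2\le2+\frac2\alpha$ for $\alpha\ge4$, we have proved the following.

\begin{theorem}\label{thm:main}
A deterministic polynomial-time algorithm for the hard uniform capacitated $k$-median problem opens at most $k$ centers, gives each a load of at most $2M$, and has cost at most $19\,C_{LP}$. In particular, for every $\alpha\ge4$ it is a $(6+10\alpha)$-approximation algorithm that violates the capacities by a factor of at most $2+\frac2\alpha$.
\end{theorem}

\appendix
\section{Extension to Separate Facilities and Clients}\label{app}
Suppose that centers must be chosen from a set $F$ of facilities, while the demands belong to a set $D$ of clients in the same metric space. The relaxation is as before, with $i\in F$ and $j\in D$. For this model, \cite{Li} obtains ratio $13+20\alpha$ by first moving the demand to the facilities. The same reduction applies to Theorem~\ref{thm:main}.

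\begin{corollary}
This model has a $39$-approximation algorithm with capacity violation $2$.
\end{corollary}
\begin{proof}
Let $(x^0,y^0)$ be an optimal fractional solution, of cost $C^0$. Move the demand along $x^0$, so that $h\in F$ holds $d'_h=\sum_jd_jx^0_{hj}$. This costs $C^0$ and gives an instance of CKM with $N=F$. Put
\[
x_{ih}=\sum_{j\in D}\frac{d_jx^0_{hj}}{d'_h}\,x^0_{ij}\qquad\text{if }d'_h>0,
\]
and $x_{ih}=x^0_{ij_0}$ for a fixed client $j_0$ otherwise. Each column of $x$ is a convex combination of columns of $x^0$, and $\sum_hd'_hx_{ih}=d'_i\le My^0_i$. So $(x,y^0)$ is feasible for the relaxation of the new instance. Its cost is at most
\[
\sum_{j\in D}d_j\sum_{i,h\in F}x^0_{ij}x^0_{hj}(c_{ij}+c_{hj})=2C^0 .
\]
Applying Theorem~\ref{thm:main} to the new instance gives total cost at most $C^0+19\cdot2C^0=39C^0$.
\end{proof}

\end{document}
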